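\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\e}{\varepsilon}
\newcommand{\wk}[1]{{:}\varphi^{#1}{:}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
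\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Incompleteness of Wick powers]{Classical and quantum incompleteness of Wick powers of the free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the smeared Wick powers $\wk{n}(f)$, $n\geq 3$, of the massive free scalar field fail to be essentially self-adjoint in every spacetime dimension $d\geq 2$. Both deficiency indices are infinite for an open dense set of real test functions $f$, and such functions can be supported in any given open set. In particular, the Wightman axioms do not imply essential self-adjointness of the field operators. The proof attaches WKB states in Fock space to a classical trajectory which reaches infinite amplitude in finite time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and history}

The Wightman axioms make a hermitian field, smeared with a real test function, into a symmetric operator. To determine an observable, this operator should have a unique self-adjoint extension. Whether it does is an old question of axiomatic field theory, see \cite{BZ,BY}. The basic test case is given by the Wick powers of the free scalar field $\varphi$ on the Minkowski space $\re^d$, which were constructed by Wightman and G\aa rding \cite{WG}. For a real test function $f$, there are two notions of completeness:
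\begin{itemize}
\item classical completeness, meaning that the function $u\mapsto\int fu^n\,dx$ on the space of real solutions of the Klein-Gordon equation has a complete Hamilton vector field;
\item quantum completeness, meaning that the operator $\wk{n}(f)$ on Fock space is essentially self-adjoint.
\end{itemize}
Let us recall some earlier results.
\begin{itemize}
\item A Wightman field is essentially self-adjoint if the vacuum is an analytic vector (Borchers-Zimmermann \cite{BZ}), or if it obeys a linear energy bound (Driessler-Fr\"ohlich \cite{DF}).
\item For $n\leq 2$, quantum completeness follows from Nelson's analytic vector theorem. Wick squares on curved spacetimes are studied by Sanders \cite{Sa}.
\item Wick powers of any degree generate local von Neumann algebras \cite{LS}. This does not require the field operators to be essentially self-adjoint, see \cite{BY}.
\item For $d=2$, Wick powers at a sharp time are self-adjoint multiplication operators (\cite[Section X.7]{RS}). This rests on the commutativity of the field at equal times, which is lost after smearing in time.
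\item For $d=1$ the field is a single oscillator and $\wk{n}(f)$ is an ordinary differential operator. Deficiency indices in this case were studied by Rabsztyn \cite{Ra}, whose work is the closest to ours. See \cite{FSBL} for recent work on polynomial bosonic operators by means of Jacobi matrices with finite blocks.
\end{itemize}
For $d\geq2$, the operator $\wk{n}(f)$ couples infinitely many oscillators, and in general it is not even bounded on a sector of fixed particle number. To the best of our knowledge, the question has remained open there for $n\geq 3$. We answer it in the negative for all $d\geq 2$ and $n\geq 3$, by carrying the scattering method of Taira \cite{Ta} from the circle to Fock space.

\subsection{Results on classical and quantum completeness}

Throughout, $d\geq2$ and the mass is positive. By scaling we take it equal to one. Let $H_0$ be the free Hamiltonian on the Fock space $\F$. Wick powers are considered on the invariant domain $\D=\bigcap_{\ell}D(H_0^{\ell})$. The classical phase space $\h_\infty$ and the Hamilton vector field $X_f$ are defined in Section \ref{secwick}.

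\begin{thm}\label{mainequiv}
For an integer $n\geq1$, the following are equivalent.

\noindent$(i)$ $X_f$ is complete on $\h_\infty$ for every real $f\in C_c^\infty(\re^d)$.

\noindent$(ii)$ $\wk{n}(f)$ is essentially self-adjoint on $\D$ for every real $f\in C_c^\infty(\re^d)$.

\noindent$(iii)$ $n\leq 2$.
\end{thm}

The main point is $(ii)\Rightarrow(iii)$, which holds in a much stronger form. We write $\Sch$ for the space of real Schwartz functions on $\re^d$.

\begin{thm}\label{maingeneric}
Let $n\geq3$. There is an open dense subset $\U_n$ of $\Sch$ with the following properties.

\noindent$(i)$ If $f_n\in\U_n$ and $f_0,\dots,f_{n-1}\in\Sch$ are arbitrary, then the operator
\begin{align}\label{defA}
A=\sum_{j=0}^n\wk{j}(f_j),\qquad D(A)=\D,
\end{align}
satisfies $\dim\Ker(A^*-i)=\dim\Ker(A^*+i)=\infty$.

\noindent$(ii)$ For every non-empty open set $O\subset\re^d$, there is $f\in\U_n\cap C_c^\infty(O)$. If $n$ is odd, $f$ can be chosen non-negative.
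\end{thm}

\begin{rem}
Deficiency spaces can only grow when the domain is replaced by a dense subspace. Hence $(i)$ also holds on the usual domains of finite-particle vectors. Since the indices are equal and non-zero, $A$ has uncountably many self-adjoint extensions.
\end{rem}

The failure is already visible from the vacuum vector $\Omega$.

\begin{cor}\label{corvac}
Let $n\geq3$, let $f\in\U_n$ have compact support, and put $A=\wk{n}(f)$. If $\D'\subset\D$ is a subspace with $\Omega\in\D'$ and $A\D'\subset\D'$, then $A|_{\D'}$ is not essentially self-adjoint in the closure of $\D'$. In particular:

\noindent$(i)$ The Wightman field $\wk{n}$, smeared with $f$, is not essentially self-adjoint on the domain which this field generates from the vacuum.

\noindent$(ii)$ The Hamburger moment problem for the sequence $(\Omega,A^j\Omega)$, $j\geq0$, is indeterminate.
\end{cor}

These three results are proved in Section \ref{secproofs}.

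\subsection{Relation to scattering theory}

Taira \cite{Ta} considers an operator of order $m$ on the circle whose Hamilton vector field is radial along a ray in a cotangent fiber. He regards the end of the ray as the infinity of a scattering problem. A WKB state on the ray has amplitude $r^{-m/2}$ at frequency $r$, so it is square integrable exactly when the travel time $\int^\infty r^{-m}dr$ is finite. Its error is removed by a resolvent with a radiation condition, which is constructed without any knowledge of self-adjointness. This produces eigenfunctions with non-real eigenvalues. He also explains how such states break the symmetry of the adjoint through a boundary pairing formula.

In our problem, the amplitude of the classical field takes the place of the frequency. If $X_f(\xi)=\xi$, then the flow on the ray $\{r\xi\mid r>0\}$ is $\dot r=r^{n-1}$. A WKB state on this ray should have amplitude $r^{-(n-1)/2}$, and this is square integrable at infinity exactly when $n\geq3$.

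\subsection{Idea of the proof of Theorem \ref{maingeneric}}

The new difficulty is that the ray has infinitely many transversal directions, all of which carry quantum fluctuations. There are three steps.
\begin{itemize}
\item We find a ray whose transversal linearization has arbitrarily small spectral radius (Section \ref{secsink}). The test function consists of two very flat bumps at timelike separated points. The values of the field at these points then behave like a single pair of conjugate variables.
\item A small spectral radius forces slow growth of the energy moments under the corresponding quadratic Hamiltonian (Section \ref{secquad}). The norm of the linearization need not be small.
\item We superpose displaced states along the ray and solve the transport equations from infinity (Section \ref{secwkb}). The previous step provides the required one-sided inverse. The resulting vectors lie in $D(A^*)$, and their boundary pairing is definite on a space of infinite dimension.
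\end{itemize}
The expansion around a classical solution with quadratic fluctuation dynamics goes back to Hepp \cite{He}. Superpositions of coherent states along a trajectory are a known way to build quasimodes in finite dimensions, see \cite{PU}.

\subsection{Remaining questions}

We do not decide essential self-adjointness for each individual $f$. The density of $\U_n$ is obtained by adding a small function at spacelike distance, which gives no information on the unperturbed function. Moreover, our rays satisfy $\int fu^n\,dx=0$, and they do not exist when $n$ is even and $f\geq0$. The massless field is not treated either.

\subsection{Notation}

Inner products are linear in the second variable, and $\jap{t}=(1+t^2)^{1/2}$. The spectrum of a real-linear operator means that of its complexification. An essentially self-adjoint operator and its closure are denoted by the same letter.

\section{Wick powers and their symbols}\label{secwick}

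\subsection{The classical phase space}

Let $\h=L^2(\re^{d-1})$ and $\omega(k)=(1+|k|^2)^{1/2}$. For $s\in\re$, let $\h_s$ be the Hilbert space with norm $|\eta|_s=\|\omega^s\eta\|_{L^2}$, and let $\h_\infty=\bigcap_s\h_s$. The symplectic form is $\sigma(\xi,\eta)=-2\Im(\xi,\eta)$. For $x=(t,y)\in\re\times\re^{d-1}$, we set
\begin{align*}
e_x(k)=(2\pi)^{-\frac{d-1}{2}}(2\omega(k))^{-\frac12}e^{i(t\omega(k)-k\cdot y)},
\end{align*}
which belongs to $\h_{-d}$, and
\begin{align*}
u_\eta(x)=\sigma(\eta,e_x),\qquad Kg=\int_{\re^d}g(x)e_x\,dx.
\end{align*}
The function $u_\eta$ is a real solution of the Klein-Gordon equation. For $\eta\in\h_\infty$, it is bounded together with all its derivatives. For real $g$ we have $\sigma(\eta,Kg)=\int gu_\eta\,dx$. Plancherel's theorem gives, for all $s\in\re$,
\begin{align}\label{basic}
\sup_t\|u_\eta(t)\|_{H^{s+1/2}}\leq C|\eta|_s,\qquad |Kg|_{s+1}\leq C\int_\re\|g(t)\|_{H^{s+1/2}}dt,
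\end{align}
and we extend both maps by continuity. Moreover, $u_{Kg}=E*g$ for real $g$, where
\begin{align}\label{commfun}
(E*g)(t)=-\int_\re\frac{\sin((t-t')\omega(D_y))}{\omega(D_y)}g(t')\,dt'.
\end{align}
We use the following classical facts on the commutator function $E$. It is odd and vanishes at spacelike points. For $t>|y|$, it equals $-\frac12(2\pi\lambda)^{1-d/2}J_{1-d/2}(\lambda)$, where $\lambda=(t^2-|y|^2)^{1/2}$ and $J_\nu$ is the Bessel function. Thus $E$ is smooth in the timelike region and non-zero on a dense subset of it.

For $f\in\Sch$, the symbol of $\wk{n}(f)$ is $h_f(\xi)=\int fu_\xi^n\,dx$. Its Hamilton vector field, defined by $dh_f(\xi)\eta=\sigma(\eta,X_f(\xi))$, is
\begin{align*}
X_f(\xi)=nK(fu_\xi^{n-1}).
\end{align*}
For $s\geq d$, the space $H^{s+1/2}(\re^{d-1})$ is an algebra. By \eqref{basic}, $(f,\xi)\mapsto X_f(\xi)$ is therefore a continuous polynomial map of real Banach spaces
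\begin{align}\label{Xmap}
L^1(\re;H^{s+1/2})\times\h_s\to\h_{s+1},\qquad s\geq d.
\end{align}

\subsection{Fock space}

Let $\F$ be the symmetric Fock space over $\h$, let $N$ be the number operator and let $H_0=d\Gamma(\omega)\geq N$. We denote by $\F_\ell$ the domain of $H_0^\ell$ with the norm $\|\Psi\|_\ell=\|(H_0+1)^\ell\Psi\|$, so that $\D=\bigcap_\ell\F_\ell$. The annihilation operator $a(\eta)=\int\overline{\eta(k)}a(k)dk$ is antilinear in $\eta$. The field operators $\Phi(\eta)=a(\eta)+a^*(\eta)$, $\eta\in\h$, are essentially self-adjoint on finite-particle vectors and satisfy
\begin{align*}
i[\Phi(\xi),\Phi(\eta)]=\sigma(\xi,\eta).
\end{align*}

For $\Psi\in\F$, we define, sector by sector,
\begin{align*}
[\Psi]_{j,s}^2=\int\omega(k_1)^{2s}\cdots\omega(k_j)^{2s}\|a(k_1)\cdots a(k_j)\Psi\|^2dk_1\cdots dk_j\in[0,\infty].
\end{align*}
This is the expectation of $\sum\omega(k_{i_1})^{2s}\cdots\omega(k_{i_j})^{2s}$, where the sum runs over $j$-tuples of distinct particles. We compare this sum with powers of $1+\sum_i\omega(k_i)$ and use $\omega\geq1$. For integers $s,\ell\geq1$, this gives
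\begin{align}\label{normequiv}
[\Psi]_{j,s}\leq\|\Psi\|_{js},\qquad \|\Psi\|_\ell\leq C_\ell\sum_{j=0}^{2\ell}[\Psi]_{j,\ell}.
\end{align}
By the Cauchy-Schwarz inequality, $\|a(\eta)\Psi\|_\ell\leq|\eta|_{-s}\|\Psi\|_{\ell+s}$. In particular, $a(e_x)$ maps $\D$ to itself.

\subsection{Wick powers}

For $g\in\Sch$ and $\Theta,\Psi\in\D$, we put
\begin{align}\label{wickdef}
(\Theta,\wk{j}(g)\Psi)=\sum_{b=0}^j\binom jb\int g(x)\big(a(e_x)^{j-b}\Theta,a(e_x)^b\Psi\big)dx.
\end{align}
Thus $\wk{0}(g)=\int g\,dx$ and $\wk{1}(g)=\Phi(Kg)$. The following energy bounds are well known. We include a proof because we need the loss of powers of $H_0$ to be independent of $g$.

\begin{lem}\label{energybound}
The form \eqref{wickdef} defines a symmetric operator $\D\to\D$, and
\begin{align*}
\|\wk{j}(g)\Psi\|_\ell\leq C\|\Psi\|_{2\ell+(2d+1)j},\qquad \ell=0,1,2,\dots.
\end{align*}
For $\eta\in\h_\infty$, the operators $a^*(\eta)$ and $\Phi(\eta)$ satisfy this bound with $j=1$.
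\end{lem}

\begin{proof}
Each term of \eqref{wickdef} is a normally ordered monomial $T_w$ with an integral kernel $w$. Let $\E$ and $\E'$ be the total energies of the created and the annihilated particles. Since $\hat g$ decays rapidly, we have for every $\nu\geq0$
\begin{align*}
|w|\leq C_\nu(1+|\E-\E'|)^{-\nu}\leq C_\nu(1+\E')^\nu(1+\E)^{-\nu}.
\end{align*}
Taking $\nu=\ell+dj$, we see that $\tilde w=|w|(1+\E)^\ell(1+\E')^{-\ell-2dj}$ is square integrable. The last assertion is also true for the kernels of $a^*(\eta)$ and $a(\eta)$. If $\E''$ is the energy of the remaining particles, then
\begin{align*}
(1+\E+\E'')^\ell|w|\leq\tilde w\,(1+\E'+\E'')^{2\ell+2dj}.
\end{align*}
Hence $|(H_0+1)^\ell T_w\Psi|\leq T_{\tilde w}(H_0+1)^{2\ell+2dj}|\Psi|$ pointwise in the momenta. We conclude by the number estimate $\|T_{\tilde w}\Theta\|\leq C\|\tilde w\|_{L^2}\|(N+1)^{j/2}\Theta\|$ (\cite[Theorem X.44]{RS}).
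\end{proof}

\section{Propagators of quadratic Hamiltonians}\label{secquad}

By a \emph{quadratic Hamiltonian} we mean a real linear combination, with domain $\D$, of the operators
\begin{align*}
1,\quad \Phi(\zeta_1),\quad \Phi(\zeta_1)\Phi(\zeta_2)+\Phi(\zeta_2)\Phi(\zeta_1),\quad \wk{2}(g)\qquad(\zeta_1,\zeta_2\in\h_\infty,\ g\in\Sch).
\end{align*}
For a real-linear map $T$, we write $T^\pm=\frac12(T\mp iTi)$ for its complex-linear and antilinear parts. Note that $T^-=\frac i2[T,i]$.

\begin{lem}\label{quadlem}
A quadratic Hamiltonian $Q$ satisfies $\|Q\Psi\|\leq C_Q\|(N+1)\Psi\|$ and
\begin{align}\label{quadcomm}
i[Q,\Phi(\eta)]=-\Phi(M\eta)+\sigma(\zeta,\eta),\qquad\eta\in\h_\infty.
\end{align}
Here $\zeta\in\h_\infty$ and $M$ is real-linear. For every $s$, the map $M:\h_s\to\h_{s+1}$ is bounded and $M^-:\h_{-s}\to\h_s$ is Hilbert-Schmidt. For $Q=\wk{2}(g)$, we have $M\eta=2K(gu_\eta)$ and $\zeta=0$.
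\end{lem}

\begin{proof}
For the first two types of operators, $M=0$. For the third, $M\eta=2\sigma(\eta,\zeta_1)\zeta_2+2\sigma(\eta,\zeta_2)\zeta_1$. The assertions are clear in these cases.

For $\wk{2}(g)$, the formula for $M$ follows from the commutation relations, and its boundedness follows from \eqref{basic}. The kernel of $M^-$ is a constant multiple of $\int g(x)e_x(k)e_x(k')dx$. It decays faster than any power of $\omega(k)+\omega(k')$, which gives the Hilbert-Schmidt property. The same kernel defines the pair creation and annihilation parts of $Q$. The remaining part is $d\Gamma(iM^+)$, with $M^+$ bounded on $\h$. Each part is thus bounded relative to $N+1$.
\end{proof}

\begin{prop}\label{quadprop}
Let $Q$, $M$ and $\zeta$ be as in Lemma \ref{quadlem}.

\noindent$(i)$ $Q$ is essentially self-adjoint. For $\eta\in\h_\infty$ and $\tau\in\re$, we have the equality of self-adjoint operators
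\begin{align}\label{heis}
e^{i\tau Q}\Phi(\eta)e^{-i\tau Q}=\Phi(e^{-\tau M}\eta)+\int_0^\tau\sigma(\zeta,e^{-tM}\eta)\,dt.
\end{align}

\noindent$(ii)$ If the spectral radius of $M$ on $\h$ is less than $\delta$, then
\begin{align}\label{growth}
\|e^{-i\tau Q}\Psi\|_\ell\leq C_\ell\,e^{2\ell\delta|\tau|}\|\Psi\|_{2\ell^2+\ell},\qquad\ell=0,1,2,\dots.
\end{align}
Moreover, $\tau\mapsto e^{-i\tau Q}\Psi\in\F_\ell$ is continuous for $\Psi\in\F_{2\ell^2+\ell}$.
\end{prop}

\begin{proof}
$(i)$ This is the standard analytic vector argument. The closure of $Q$ is defined on $D(N)$ and changes the particle number by at most two. If $\Psi$ has at most $\nu$ particles, then
\begin{align*}
\|Q^j\Psi\|\leq C_Q^j(\nu+1)(\nu+3)\cdots(\nu+2j-1)\|\Psi\|.
\end{align*}
Hence $Q$ is essentially self-adjoint by Nelson's theorem (\cite[Theorem X.39]{RS}). For $|\tau|<(2C_Q)^{-1}$, the power series of $e^{i\tau Q}\Psi$ converges in the graph norm of every power of $N$.

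Let $Y(\tau)$ be the right-hand side of \eqref{heis}. Then $Y'=i[Q,Y]$ on $\bigcap_jD(N^j)$ by \eqref{quadcomm}. Thus $(e^{i\tau Q}\Theta,Y(\tau)e^{i\tau Q}\Psi)$ is constant for $|\tau|<(2C_Q)^{-1}$, if $\Theta$ and $\Psi$ are finite-particle vectors. Such vectors form a core for $\Phi(\eta)$, so \eqref{heis} holds for these $\tau$. The group law extends it to all $\tau$.

$(ii)$ We may assume $\ell\geq1$ and $\Psi\in\D$. Choose $0<\delta_1<\delta$ with $\|M^j\|_{\h\to\h}\leq C\delta_1^j$. Since $M$ maps $\h_s$ to $\h_{s+1}$, the same bound holds on $\h_s$ for every integer $s$, with another constant. Therefore $\|e^{-\tau M}\|_{\h_s\to\h_s}\leq C_se^{\delta_1|\tau|}$. Put $T=e^{-\tau M}$. By \eqref{heis} and $2a(\eta)=\Phi(\eta)+i\Phi(i\eta)$,
\begin{align}\label{bog}
a(\eta)e^{-i\tau Q}\Psi=e^{-i\tau Q}b(\eta)\Psi,\qquad b(\eta)=a(T^+\eta)+a^*(T^-\eta)+c(\eta),
\end{align}
where $c$ is an antilinear functional. The operator $b(\eta)$ preserves $\D$ for $\eta\in\h_\infty$. Using $[T,i]=-\int_0^\tau e^{-(\tau-t)M}[M,i]e^{-tM}dt$ for the second term, we obtain
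\begin{align}\label{Tbounds}
\|T^+\|_{\h_{-\ell}\to\h_{-\ell}}+\|T^-\|_{\mathrm{HS}(\h_{-\ell},\h_\ell)}+\|c\|_{\h_{-\ell}\to\mathbb C}\leq Ce^{\delta|\tau|}=:\Lambda.
\end{align}

Take an orthonormal basis of $\h$ consisting of functions each supported in one cube of the unit lattice. Multiplying it by $\omega^\ell$, we get an orthonormal basis $(\eta_\alpha)\subset\h_\infty$ of $\h_{-\ell}$. Parseval's identity on each product of cubes and \eqref{bog} give
\begin{align*}
[e^{-i\tau Q}\Psi]_{j,\ell}^2=\sum_{\alpha_1,\dots,\alpha_j}\|b(\eta_{\alpha_1})\cdots b(\eta_{\alpha_j})\Psi\|^2.
\end{align*}
We expand the product and put it in normal order. In each of the finitely many terms, every index occurs exactly once: in a scalar $c(\eta_\alpha)$, in a contraction $(T^+\eta_\alpha,T^-\eta_\beta)$, in a creation operator, or in an annihilation operator. By \eqref{Tbounds},
\begin{align*}
\sum_\alpha|c(\eta_\alpha)|^2\leq\Lambda^2,\quad\sum_{\alpha,\beta}|(T^+\eta_\alpha,T^-\eta_\beta)|^2\leq\Lambda^4,\quad\sum_\alpha|T^-\eta_\alpha|_0^2\leq\Lambda^2.
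\end{align*}
The creation operators are estimated by the product of the norms $|T^-\eta_\alpha|_0$ and a factor $(N+j)^{j/2}$. Moving this factor to the right of the annihilation operators only increases the norm. Finally,
\begin{align*}
\sum_{\alpha_1,\dots,\alpha_\nu}\|a(T^+\eta_{\alpha_1})\cdots a(T^+\eta_{\alpha_\nu})\Theta\|^2\leq\Lambda^{2\nu}[\Theta]_{\nu,\ell}^2,
\end{align*}
because $[\Theta]_{\nu,\ell}$ is the Hilbert-Schmidt norm of the antilinear map $\theta_1\otimes\cdots\otimes\theta_\nu\mapsto a(\theta_1)\cdots a(\theta_\nu)\Theta$ on $\h_{-\ell}^{\otimes\nu}$. Altogether, $[e^{-i\tau Q}\Psi]_{j,\ell}\leq C\Lambda^j\|\Psi\|_{j\ell+j/2}$. Summing over $j\leq2\ell$ and using \eqref{normequiv}, we get \eqref{growth}.

For $\Psi\in\D$, continuity follows from \eqref{growth}, strong continuity in $\F$, and $\|\cdot\|_\ell^2\leq\|\cdot\|_0\|\cdot\|_{2\ell}$. The general case follows by density.
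\end{proof}

\begin{cor}\label{shift}
For $\xi\in\h_\infty$, the operator $e^{-i\Phi(\xi)}$ preserves $\D$, and on $\D$ we have
\begin{align*}
e^{i\Phi(\xi)}\,\wk{j}(g)\,e^{-i\Phi(\xi)}=\sum_{b=0}^j\binom jb\wk{b}(gu_\xi^{j-b}).
\end{align*}
\end{cor}

\begin{proof}
We apply Proposition \ref{quadprop} to $Q=\Phi(\xi)$. Conjugation replaces $a(\eta)$ by $a(\eta)-i(\eta,\xi)$. By continuity, this remains true on $\D$ for $\eta=e_x$. Since $2\Re(-i(e_x,\xi))=u_\xi(x)$, the formula follows from \eqref{wickdef} and the multinomial theorem.
\end{proof}

\section{Radial sinks of the classical flow}\label{secsink}

In this section and the next one, we assume $n\geq3$.

\subsection{Definition and structure}

The derivative of $X_f$ at $\xi\in\h_\infty$ is the real-linear operator
\begin{align*}
L\eta=L_{f,\xi}\eta=n(n-1)K(fu_\xi^{n-2}u_\eta).
\end{align*}
By \eqref{basic}, it maps $\h_s$ boundedly to $\h_{s+1}$ for all $s$.

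\begin{defn}\label{defsink}
Let $0<\delta<1$. A vector $\xi\in\h_\infty\setminus\{0\}$ is a $\delta$-sink of $f\in\Sch$ if:
\begin{itemize}
\item $X_f(\xi)=\xi$;
\item the spectrum of $L_{f,\xi}$ on $\h$ does not meet the circle $|\mu|=\delta$, and the Riesz projection of its part outside this circle has rank two.
\end{itemize}
We denote by $\U_{n,\delta}^+$ the set of all $f\in\Sch$ which have a $\delta$-sink.
\end{defn}

\begin{lem}\label{sinkstructure}
Let $\xi$ be a $\delta$-sink of $f$. Then $h_f(\xi)=0$, and there is $\xi^*\in\h_\infty$ such that
\begin{align*}
L\xi=(n-1)\xi,\qquad L\xi^*=-(n-1)\xi^*,\qquad\sigma(\xi,\xi^*)=1.
\end{align*}
Moreover, $\h=\re\xi\oplus\re\xi^*\oplus\h'$, where $\h'$ is a closed $L$-invariant real subspace which is $\sigma$-orthogonal to $\xi$ and $\xi^*$. The spectral radius of $L|_{\h'}$ is less than $\delta$.
\end{lem}

\begin{proof}
Euler's identity gives $nh_f(\xi)=\sigma(\xi,X_f(\xi))=0$ and $L\xi=(n-1)\xi$. The form
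\begin{align*}
\sigma(\eta,L\eta')=n(n-1)\int fu_\xi^{n-2}u_\eta u_{\eta'}\,dx
\end{align*}
is symmetric, so that $\sigma(L\eta,\eta')=-\sigma(\eta,L\eta')$. As $\sigma(\eta,\eta')=2\Re(\eta,i\eta')$, the transpose of $L$ is similar to $-L$. Hence the spectrum outside the circle consists of the two simple eigenvalues $\pm(n-1)$.

Let $\xi^*\in\h$ be an eigenvector for $-(n-1)$. It lies in $\h_\infty$ because $L\h_s\subset\h_{s+1}$. Let $\h'$ be the real spectral subspace for the inside of the circle. For $\eta\in\h'$,
\begin{align*}
(n-1)^j|\sigma(\xi,\eta)|=|\sigma(\xi,L^j\eta)|\to0\quad\text{as } j\to\infty.
\end{align*}
Thus $\sigma(\xi,\eta)=0$, and likewise $\sigma(\xi^*,\eta)=0$. Since $\sigma$ is non-degenerate, $\sigma(\xi,\xi^*)\neq0$, and we can normalize $\xi^*$.
\end{proof}

\subsection{Construction of a sink}

\begin{prop}\label{sinkexist}
Let $0<\delta<1$ and let $O\subset\re^d$ be non-empty and open. There is a real $f\in C_c^\infty(O)$, non-negative if $n$ is odd, with the following property. If $\lambda>0$ and the support of $g\in\Sch$ is spacelike separated from $O$, then $\lambda f+g\in\U_{n,\delta}^+$.
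\end{prop}

\begin{proof}
Choose timelike separated points $x_j=(t_j,y_j)\in O$, $j=1,2$, such that $E_0:=E(x_2-x_1)\neq0$. Let $\beta\in C_c^\infty(\re)$ and $\gamma\in C_c^\infty(\re^{d-1})$ be non-negative, of integral one, and supported in the unit balls. For small $\e>0$, put
\begin{gather*}
\beta_\e(t)=\e^{-d}\beta(\e^{-d}t),\qquad\gamma_\e(y)=\e^{1-d}\gamma(\e^{-1}y),\\
\rho_j(t,y)=\beta_\e(t-t_j)\gamma_\e(y-y_j),\qquad\rho=\rho_1+\rho_2,\qquad\xi=K\rho.
\end{gather*}
We write $u=u_\xi=E*\rho$.

By \eqref{commfun} and $|\sin(t\omega)/\omega|\leq|t|$, we have $|E*\rho_j|\leq C\e^d\|\hat\gamma_\e\|_{L^1}=O(\e)$ on $\supp\rho_j$. Since $E$ is odd and is smooth near $\pm(x_2-x_1)$, it follows that
\begin{align}\label{uvalues}
u=-E_0+O(\e)\ \text{ on }\supp\rho_1,\qquad u=E_0+O(\e)\ \text{ on }\supp\rho_2.
\end{align}
For small $\e$ we can therefore define
\begin{align*}
f=\frac{\rho}{nu^{n-1}}\in C_c^\infty(O).
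\end{align*}
Then $X_f(\xi)=K\rho=\xi\neq0$, and $f\geq0$ if $n$ is odd.

To locate the spectrum, we write $L=(n-1)ST$ with the bounded real-linear maps
\begin{align*}
T:\h\to L^2(\rho\,dx;\re),\quad T\eta=u_\eta,\qquad S:L^2(\rho\,dx;\re)\to\h,\quad Sw=K(\rho w/u).
\end{align*}
The operators $ST$ and $TS$ have the same non-zero spectrum, with the same algebraic multiplicities. We regard $TSw=E*(\rho w/u)$ as a block operator on $L^2(\rho_1dx)\oplus L^2(\rho_2dx)$. By \eqref{commfun} and the Cauchy-Schwarz inequality,
\begin{align*}
\Big|\int\rho_jw'\,E*(\rho_jw)\,dx\Big|\leq2\e^d\|\gamma_\e\|_{L^\infty}\|w'\|_{L^2(\rho_jdx)}\|w\|_{L^2(\rho_jdx)}.
\end{align*}
Together with \eqref{uvalues}, this shows that the diagonal blocks have norm $O(\e)$. The off-diagonal blocks have the kernel $E(x-x')/u(x')=-1+O(\e)$ with respect to the probability measures $\rho_jdx$. Hence $\|TS-Z\|=O(\e)$, where
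\begin{align*}
Z(w_1,w_2)=\Big(-\int w_2\rho_2\,dx,\ -\int w_1\rho_1\,dx\Big).
\end{align*}
The operator $Z$ is self-adjoint of rank two, and its non-zero eigenvalues are $\pm1$. On the circle $|\mu|=\delta/(n-1)$, its resolvent has norm at most $(n-1)/\delta$, whatever $\e$ is. For small $\e$, this circle thus lies in the resolvent set of $TS$, and the Riesz projection for its exterior has rank two. Therefore $\xi$ is a $\delta$-sink of $f$.

Finally, let $\lambda$ and $g$ be as in the statement, and put $\xi'=\lambda^{-1/(n-2)}\xi$. We have $gu=0$ because $E$ vanishes at spacelike points. As $n\geq3$, this gives $X_{\lambda f+g}(\xi')=\xi'$ and $L_{\lambda f+g,\xi'}=L_{f,\xi}$.
\end{proof}

\subsection{Stability}

\begin{prop}\label{sinkgeneric}
For each $0<\delta<1$, the set $\U_{n,\delta}^+$ is open and dense in $\Sch$.
\end{prop}

\begin{proof}
Given a compactly supported $g\in\Sch$, we apply Proposition \ref{sinkexist} to an open set which is spacelike separated from $\supp g$, and let $\lambda\to0$. This proves density.

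Let $\xi$ be a $\delta$-sink of $f$. Since $\delta<1<n-1$, the operator $1-L$ is invertible on $\h$. The identity $(1-L)^{-1}=\sum_{j<d}L^j+L^d(1-L)^{-1}$ shows that it is also invertible on $\h_d$. By \eqref{Xmap} and the implicit function theorem, for each $\tilde f\in\Sch$ near $f$ there is a solution $\tilde\xi\in\h_d\setminus\{0\}$ of $X_{\tilde f}(\tilde\xi)=\tilde\xi$, which tends to $\xi$ in $\h_d$ as $\tilde f\to f$. Repeated use of \eqref{Xmap} gives $\tilde\xi\in\h_\infty$. By \eqref{basic},
\begin{align*}
\|L_{\tilde f,\tilde\xi}-L_{f,\xi}\|_{\h\to\h}\leq C\int_\re\big\|(\tilde fu_{\tilde\xi}^{n-2}-fu_\xi^{n-2})(t)\big\|_{L^\infty}dt\to0.
\end{align*}
The spectral condition of Definition \ref{defsink} persists under perturbations of small norm. Hence $\tilde\xi$ is a $\delta$-sink of $\tilde f$ when $\tilde f$ is close to $f$.
\end{proof}

\section{WKB construction in Fock space}\label{secwkb}

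We fix the constants
\begin{align}\label{constants}
\kappa(\ell)=2\ell^2+4\ell+(2d+1)n,\qquad\ell_0=\kappa^{n+3}(0),\qquad\delta=\frac1{8\kappa^{3n+1}(\ell_0)},
\end{align}
where $\kappa^j$ is the $j$-th iterate of $\kappa$. They depend only on $n$ and $d$. This section is devoted to the following boundary pairing formula.

\begin{prop}\label{pairing}
Let $A$ be given by \eqref{defA} with $f_0,\dots,f_n\in\Sch$, and let $\xi$ be a $\delta$-sink of $f_n$. Then there are $c\in\re$ and a linear map $\D\ni\Psi\mapsto v_\Psi\in D(A^*)$ such that
\begin{align}\label{pairingformula}
(A^*v_\Psi,v_\Psi)-(v_\Psi,A^*v_\Psi)=i\int_\re\big(\Psi,e^{-it(\Phi(\xi)+c)}\Psi\big)dt.
\end{align}
\end{prop}

\subsection{Reduction to an equation on the ray}

We write $u=u_\xi$ and $L=L_{f_n,\xi}$. By Corollary \ref{shift},
\begin{align*}
e^{ir\Phi(\xi)}Ae^{-ir\Phi(\xi)}=\sum_{j=0}^nr^{n-j}B_j,\qquad B_j=\sum_{b=0}^j\binom{n-j+b}{b}\wk{b}(f_{n-j+b}u^{n-j}).
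\end{align*}
We have $B_0=h_{f_n}(\xi)=0$. The equation $X_{f_n}(\xi)=\xi$ gives
\begin{align*}
B_1=\Phi(\xi)+c=:\bp,\qquad c=\int f_{n-1}u^{n-1}dx.
\end{align*}
The operator $B_2$ is a quadratic Hamiltonian with
\begin{align*}
i[B_2,\Phi(\eta)]=-\Phi(L\eta)+\sigma(\zeta,\eta),\qquad\zeta=(n-1)K(f_{n-1}u^{n-2}).
\end{align*}
Note that $\sigma(\zeta,\xi)=-(n-1)c$. With $\xi^*$ from Lemma \ref{sinkstructure}, we put $\bq=\Phi(\xi^*)+\sigma(\zeta,\xi^*)/(n-1)$. Then
\begin{align*}
i[\bp,\bq]=1,\qquad i[B_2,\bp]=-(n-1)\bp,\qquad i[B_2,\bq]=(n-1)\bq.
\end{align*}
Consequently, the quadratic Hamiltonian
\begin{align}\label{defQ}
Q=B_2-\frac{n-1}2(\bp\bq+\bq\bp)=B_2-(n-1)\bp\bq-\frac{i(n-1)}2
\end{align}
commutes with $\bp$ and $\bq$. By \eqref{heis}, $e^{-i\tau Q}$ commutes with their closures. The operator $M$ associated with $Q$ vanishes on $\xi$ and $\xi^*$, and it equals $L$ on $\h'$. Its spectral radius is therefore less than $\delta$, and \eqref{growth} applies. By Lemma \ref{energybound} and the choice of $\kappa$,
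\begin{align}\label{mapping}
\bq,\,Q,\,B_j:\F_{\kappa(\ell)}\to\F_\ell\ \text{ are bounded},\qquad\|e^{-i\tau Q}\|_{\F_{\kappa(\ell)}\to\F_\ell}\leq Ce^{2\ell\delta|\tau|}.
\end{align}

Let $W(r)=e^{-ir\bp}$. For a function $V$ on $(0,\infty)$ with values in $\F$, we define
\begin{align*}
JV&=\int_0^\infty W(r)V(r)\,dr,\\
\A V&=-i\partial_r\big(r^{n-1}V+(n-1)r^{n-2}\bq V\big)+r^{n-2}\Big(Q+\frac{i(n-1)}2\Big)V+\sum_{j=3}^nr^{n-j}B_jV.
\end{align*}

\begin{lem}\label{intertwine}
If $V\in C_c^1((0,\infty);\F_{\ell_0})$, then $JV\in D(\overline A)$ and $\overline AJV=J\A V$.
\end{lem}

\begin{proof}
Suppose first that $V$ is $C^1$ with values in every $\F_\ell$. By Proposition \ref{quadprop}, $W(r)V(r)$ is continuous in every $\F_\ell$. Hence $JV\in\D$ and $AJV=J(\sum_jr^{n-j}B_jV)$. We substitute $B_0=0$, $B_1=\bp$ and \eqref{defQ}. Since $W(r)\bp=iW'(r)$, an integration by parts replaces the leftmost factor $\bp$ by $-i\partial_r$. This gives $J\A V$.

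In general, we apply this to $V_\nu=1_{[0,\nu]}(H_0)V$. As $\nu\to\infty$, $V_\nu\to V$ in $C^1$ with values in $\F_{\ell_0}$. By \eqref{mapping}, $JV_\nu\to JV$ and $J\A V_\nu\to J\A V$ in $\F$.
\end{proof}

Vectors placed at distant points of the ray are almost orthogonal. To express this, we put $\tn{\Theta}=\|\jap{\bq}^{n+2}\Theta\|$. By \eqref{constants} and \eqref{mapping},
\begin{align}\label{triple}
\tn{\Theta}+\tn{\bq\Theta}\leq C\|\Theta\|_{\ell_0}.
\end{align}

\begin{lem}\label{overlap}
We have
\begin{align}\label{overlapest}
|(W(r')\Theta',W(r)\Theta)|\leq C\jap{r-r'}^{-n-2}\,\tn{\Theta'}\,\tn{\Theta}.
\end{align}
Consequently, $\|JV\|^2\leq C\int\tn{V(r)}^2dr$, and $J$ extends by continuity to all $V$ for which the right-hand side is finite.
\end{lem}

\begin{proof}
Since $W(t)^*\bq W(t)=\bq+t$, we have
\begin{align*}
\jap{\bq}^{-n-2}W(t)\jap{\bq}^{-n-2}=W(t)\jap{\bq+t}^{-n-2}\jap{\bq}^{-n-2}.
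\end{align*}
The norm of this operator is $O(\jap t^{-n-2})$, which proves \eqref{overlapest}. The second assertion follows from Young's inequality.
\end{proof}

\subsection{Transport equations}

Put $\tau=\log r$ and $V(r)=r^{-(n-1)/2}U(\tau)$. A direct calculation gives
\begin{align}\label{transport}
\A V=r^{\frac{n-3}2}(-i\partial_\tau+Q+R)U,
\end{align}
where
\begin{align*}
RU=-i(n-1)e^{-\tau}\bq\Big(\partial_\tau+\frac{n-3}2\Big)U+\sum_{j=3}^ne^{-(j-2)\tau}B_jU.
\end{align*}
For $\nu\in\{0,1\}$, let $\C^\nu(\ell,\alpha)$ be the space of all $U\in C^\nu([0,\infty);\F_\ell)$ whose derivatives of order at most $\nu$ are $O(e^{-\alpha\tau})$ in $\F_\ell$.

\begin{lem}\label{transportlem}
For $\Psi\in\D$, there is $U\in\C^1(\kappa(\ell_0),-\frac14)$, depending linearly on $\Psi$, such that
\begin{align*}
U-e^{-i\tau Q}\Psi\in\C^0(\ell_0,\tfrac34),\qquad(-i\partial_\tau+Q+R)U\in\C^0(\ell_0,n).
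\end{align*}
\end{lem}

\begin{proof}
By \eqref{mapping}, $R$ maps $\C^1(\kappa(\ell),\alpha)$ to $\C^0(\ell,\alpha+1)$. We invert $-i\partial_\tau+Q$ from infinity by
\begin{align*}
GF(\tau)=-i\int_\tau^\infty e^{-i(\tau-t)Q}F(t)\,dt.
\end{align*}
Let $F\in\C^0(\kappa^2(\ell),\alpha)$ with $\alpha>2\kappa(\ell)\delta$. Then the integral converges in $\F_{\kappa(\ell)}$, and
\begin{align*}
\|GF(\tau)\|_{\kappa(\ell)}\leq C\int_\tau^\infty e^{2\kappa(\ell)\delta(t-\tau)}e^{-\alpha t}dt\leq Ce^{-\alpha\tau}.
\end{align*}
Differentiating in $\F$, we find $(GF)'=iF-iQGF$, and the right-hand side lies in $\C^0(\ell,\alpha)$. Thus $GF\in\C^1(\ell,\alpha)$ and $(-i\partial_\tau+Q)GF=F$.

Let $U_0=e^{-i\tau Q}\Psi$ and $U_{j+1}=-GRU_j$. By \eqref{constants}, $2\ell\delta\leq\frac14$ whenever $\ell\leq\kappa^{3n+1}(\ell_0)$. Hence \eqref{mapping} and the mapping properties of $R$ and $G$ give inductively
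\begin{align*}
U_j\in\C^1\big(\kappa^{3(n-j)+1}(\ell_0),\,j-\tfrac14\big),\qquad0\leq j\leq n.
\end{align*}
Here $G$ is only applied with $\alpha\geq\frac34$, so its use is justified at each step. The sum $U=U_0+\dots+U_n$ satisfies $(-i\partial_\tau+Q+R)U=RU_n$, which belongs to $\C^0(\ell_0,n+\frac34)$.
\end{proof}

\subsection{The boundary pairing}

\begin{proof}[Proof of Proposition \ref{pairing}]
Let $U$ be as in Lemma \ref{transportlem}, and put $\tilde U=U+(n-1)e^{-\tau}\bq U$. By \eqref{triple},
\begin{align}\label{Ulimit}
\tn{U(\tau)-e^{-i\tau Q}\Psi}+\tn{\tilde U(\tau)-e^{-i\tau Q}\Psi}=O(e^{-3\tau/4}).
\end{align}
Since $e^{-i\tau Q}$ commutes with $\bq$, we have $\tn{e^{-i\tau Q}\Psi}=\tn{\Psi}$. In particular, $\tn{U}$ and $\tn{\tilde U}$ are bounded.

Take a real smooth function $\theta$ with $\theta(r)=0$ for $r\leq2$ and $\theta(r)=1$ for $r\geq3$. We define
\begin{align*}
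V(r)=\theta(r)r^{-\frac{n-1}2}U(\log r),\qquad v=v_\Psi=JV.
\end{align*}
Then $\tn{V(r)}^2=O(r^{1-n})$ is integrable, because $n\geq3$. By \eqref{transport} and Lemma \ref{transportlem}, $\tn{\A V(r)}^2=O(r^{-n-3})$ is integrable too. Thus $v$ and $J\A V$ belong to $\F$ by Lemma \ref{overlap}.

Next we show that $v\in D(A^*)$. Let $\chi\in C_c^\infty(\re)$ be real and equal to one on $[0,1]$. For $\lambda\geq3$, put $\chi_\lambda(r)=\chi(r/\lambda)$. Lemma \ref{intertwine} gives
\begin{align}\label{cutoff}
\overline AJ(\chi_\lambda V)=J(\chi_\lambda\A V)+JY_\lambda,\qquad Y_\lambda(r)=-i\chi_\lambda'(r)r^{\frac{n-1}2}\tilde U(\log r).
\end{align}
As $\lambda\to\infty$, we have $J(\chi_\lambda V)\to v$ and $J(\chi_\lambda\A V)\to J\A V$ in $\F$. For $\Theta\in\D$, the estimate \eqref{overlapest} with $r'=0$ shows that $(\Theta,JY_\lambda)=O(\lambda^{\frac{n-1}2-n-2})\to0$. Hence $(A\Theta,v)=(\Theta,J\A V)$. This means that $v\in D(A^*)$ and $A^*v=J\A V$.

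We now pair \eqref{cutoff} with $v$ itself. Since $J(\chi_\lambda V)\in D(\overline A)$, we obtain
\begin{align}\label{flux}
(A^*v,v)-(v,A^*v)=\lim_{\lambda\to\infty}(v,JY_\lambda)=-i\lim_{\lambda\to\infty}\int_0^\infty\chi_\lambda'(r)I(r)\,dr,
\end{align}
where
\begin{align*}
I(r)=\int_{-\infty}^{r-2}\theta(r-t)\Big(\frac r{r-t}\Big)^{\frac{n-1}2}\big(U(\log(r-t)),W(t)\tilde U(\log r)\big)dt.
\end{align*}
On the domain of integration, $r/(r-t)\leq1+|t|$. By \eqref{overlapest}, the integrand is thus $O(\jap t^{-(n+5)/2})$ uniformly in $r$. Since $e^{-i\tau Q}$ commutes with $W(t)$, we have for fixed $t$
\begin{align*}
\big(e^{-i\log(r-t)Q}\Psi,W(t)e^{-i(\log r)Q}\Psi\big)=\big(e^{i\log\frac r{r-t}Q}\Psi,W(t)\Psi\big)\to(\Psi,W(t)\Psi)
\end{align*}
as $r\to\infty$. By \eqref{Ulimit} and dominated convergence, $I(r)\to\int_\re(\Psi,W(t)\Psi)dt$. Finally, on $(0,\infty)$ the function $\chi_\lambda'$ is supported in $[\lambda,\infty)$, has integral $-1$, and has $L^1$ norm independent of $\lambda$. Therefore \eqref{flux} gives \eqref{pairingformula}.
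\end{proof}

\section{Proofs of the main results}\label{secproofs}

\subsection{Existence of non-real eigenvectors}

\begin{proof}[Proof of Theorem \ref{maingeneric}]
With $\delta$ as in \eqref{constants}, we define
\begin{align*}
\U_n=\U_{n,\delta}^+\cap(-\U_{n,\delta}^+).
\end{align*}
This set is open and dense by Proposition \ref{sinkgeneric}.

$(i)$ Let $\xi$ be a $\delta$-sink of $f_n$. The one-particle vectors $\Psi\in\h_\infty\subset\D$ with $(\xi,\Psi)=0$ form a space of infinite dimension. They satisfy $a(\xi)\Psi=0$, and hence $(\Psi,e^{-it\Phi(\xi)}\Psi)=e^{-t^2|\xi|_0^2/2}\|\Psi\|^2$. For these vectors, the right-hand side of \eqref{pairingformula} equals $ic_0\|\Psi\|^2$, where
\begin{align*}
c_0=\sqrt{2\pi}\,|\xi|_0^{-1}\exp\big(-c^2/(2|\xi|_0^2)\big)>0.
\end{align*}
Write $v_\Psi=v_0+v_++v_-$ according to von Neumann's decomposition (\cite[Section X.1]{RS}), with $v_0\in D(\overline A)$ and $A^*v_\pm=\pm iv_\pm$. Then \eqref{pairingformula} becomes
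\begin{align*}
2\|v_-\|^2-2\|v_+\|^2=c_0\|\Psi\|^2.
\end{align*}
The linear map $\Psi\mapsto v_-$ is therefore injective, and $\dim\Ker(A^*+i)=\infty$. Since $-f_n$ also has a $\delta$-sink, the same argument applies to $-A$ and gives $\dim\Ker(A^*-i)=\infty$.

$(ii)$ Choose spacelike separated non-empty open sets $O_1,O_2\subset O$. Let $f^{(1)}$ and $f^{(2)}$ be the functions given by Proposition \ref{sinkexist} for these sets. That proposition shows that both $f^{(1)}-f^{(2)}$ and $f^{(2)}-f^{(1)}$ belong to $\U_{n,\delta}^+$. Hence $f^{(1)}-f^{(2)}\in\U_n$.

If $n$ is odd, then $X_{-f}(-\xi)=-X_f(\xi)$ and $L_{-f,-\xi}=L_{f,\xi}$. Thus $\U_n=\U_{n,\delta}^+$, and this set contains the non-negative function $f^{(1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{mainequiv}}

Suppose $n\leq2$. Then $X_f$ is either constant, or linear and bounded on every $\h_s$, so it is complete. The operator $\wk{n}(f)$ is a quadratic Hamiltonian, and it is essentially self-adjoint by Proposition \ref{quadprop}. Hence $(iii)$ implies $(i)$ and $(ii)$.

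Suppose $n\geq3$, and take a compactly supported $f\in\U_n$. Theorem \ref{maingeneric} shows that $(ii)$ fails. If $\xi$ is a $\delta$-sink of $f$, then
\begin{align*}
t\mapsto(1-(n-2)t)^{-\frac1{n-2}}\xi
\end{align*}
is the integral curve of $X_f$ through $\xi$, which is unique by \eqref{Xmap}. It blows up at $t=1/(n-2)$, so $(i)$ fails as well. \qed

\subsection{Proof of Corollary \ref{corvac}}

We use locality in the same way as \cite{BZ}. Let $v\in\Ker(A^*+i)$ be non-zero, and let $O$ be a non-empty open set which is spacelike separated from $\supp f$. By the Reeh-Schlieder theorem \cite{ReS}, the vectors $e^{i\Phi(Kg)}\Omega$ with real $g\in C_c^\infty(O)$ span a dense subspace of $\F$. We can thus choose such a $g$ so that $v'=e^{-i\Phi(Kg)}v$ is not orthogonal to $\Omega$. Since $u_{Kg}=0$ on $\supp f$, Corollary \ref{shift} shows that $e^{\pm i\Phi(Kg)}$ preserve $\D$ and commute with $A$. Hence $v'\in\Ker(A^*+i)$.

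Let $\Pi$ be the orthogonal projection onto the closure of $\D'$. Then $\Pi v'\neq0$ because $\Omega\in\D'$. For $\Psi\in\D'$,
\begin{align*}
(\Pi v',(A-i)\Psi)=(v',(A-i)\Psi)=0.
\end{align*}
Therefore $A|_{\D'}$ is not essentially self-adjoint.

For $(i)$, we take for $\D'$ the space obtained by applying polynomials in the operators $\wk{n}(g)$, $g\in\Sch$, to $\Omega$. For $(ii)$, we take the span of the vectors $A^j\Omega$. The moment problem is determinate if and only if $A$ is essentially self-adjoint on this span (\cite[Theorem 2]{Si}). \qed

\end{document}
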